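# A short proof of Bartsch's bifurcation theorem for coupled Schrödinger systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartsch proved that partially locked positive solutions bifurcate from the locked branch of an $n$-component cubic Schrödinger system. We give a simpler proof. The whole theorem reduces to one explicit functional of two functions, whose Hessian along the branch is diagonal. Local bifurcation, at an eigenvalue of any multiplicity, then follows from the implicit function theorem and a maximum on a finite-dimensional sphere. No Morse theory and no bifurcation theorem is used. The global branches come from the Leray–Schauder degree of the same two equations.

## 1. The theorem

Let $n\ge2$ and $0<\mu_1\le\dots\le\mu_n$. Let the domain $\Omega\subset\mathbb R^N$, $N\le3$, and the function $a\in L^\infty_{\rm loc}(\Omega)$ be invariant under a closed subgroup $G\subset O(N)$. Put $L=-\Delta+a$ and
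$$E=\Big\{u\in H^1_0(\Omega): u\text{ is $G$-invariant},\ \int au^2<\infty\Big\},\qquad \|u\|^2=\int(|\nabla u|^2+au^2).$$
As in [B], we assume that $L$ is positive, that $E$ is a Hilbert space with this norm, and that $E\hookrightarrow L^4(\Omega)$ is compact. The domain may be unbounded and need not be smooth. We study solutions $(\beta,u)\in\mathbb R\times E^n$ of
$$Lu_j=\mu_ju_j^3+\beta\sum_{i\ne j}u_i^2u_j,\qquad j=1,\dots,n. \tag{1}$$

A solution is *positive* if all $u_j>0$. A positive solution is *locked* if all ratios $u_i/u_j$ are constant. For a partition $\mathcal P$ of $\{1,\dots,n\}$, it is *$\mathcal P$-locked* if $u_i/u_j$ is constant whenever $i,j$ lie in the same block. As in [B], nothing is required of indices in different blocks.

Define
$$g(\beta)=1+\sum_j\frac{\beta}{\mu_j-\beta}=1-n+\sum_j\frac{\mu_j}{\mu_j-\beta},\qquad f=1+\frac2g .$$
On $(-\infty,\mu_1)$ we have $g'>0$, and $g$ increases from $1-n$ to $\infty$. Let $\bar\beta$ be its zero there, and let $I=(\bar\beta,\mu_1)$. Then $f$ maps $I$ onto $(1,\infty)$, with $f'<0$. On $(\mu_n,\infty)$ we have $g<0$. Each positive solution $w\in E$ of $Lw=w^3$ gives a branch of locked solutions
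$$\mathcal T_w=\{(\beta,\alpha_1(\beta)w,\dots,\alpha_n(\beta)w):\beta\in I\cup(\mu_n,\infty)\},\qquad \alpha_j=\big((\mu_j-\beta)g\big)^{-1/2}.$$

Fix such a $w$. Let $1=\lambda_1<\lambda_2<\cdots$ be the eigenvalues of $L\psi=\lambda w^2\psi$ in $E$, with eigenspaces $V_k$ of dimension $n_k$. Assume that $w$ is *nondegenerate*, that is, no $\lambda_k$ equals $3$. For $k\ge2$ define $\beta_k\in I$ by $f(\beta_k)=\lambda_k$, and let $P_k$ be the point of $\mathcal T_w$ over $\beta_k$.

For $\emptyset\ne A\subsetneq\{1,\dots,n\}$, let $\mathcal N_A$ be the set of positive solutions with $\beta<\mu_1$ that are $\{A,A^c\}$-locked but not locked. For such a solution, the classes of mutually proportional components are exactly $A$ and $A^c$. Hence
$$\mathcal N_A\cap\mathcal N_B=\emptyset\quad\text{unless } B\in\{A,A^c\}. \tag{2}$$

**Theorem.** *Let $k\ge2$ and $\emptyset\ne A\subsetneq\{1,\dots,n\}$.*

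**(a)** *$P_k$ lies in the closure of $\mathcal N_A$. In particular, $P_k$ is a bifurcation point of positive solutions of (1).*

**(b)** *If $n_k$ is odd, there is a connected set $\mathcal S_k^A\subset\mathcal N_A$, with $P_k$ in its closure, for which at least one of the following holds:*

1. *it is unbounded in $\mathbb R\times E^n$;*
2. *its closure contains some $P_l$ with $l\ne k$;*
3. *its closure meets $\mathcal T_{\tilde w}$ over $I$, for a positive solution $\tilde w\ne w$ of $L\tilde w=\tilde w^3$.*

This contains the main results of [B], namely Theorem 4.2 and Corollaries 5.5 and 5.6:

- **Arbitrary partitions.** If $|\mathcal P|\ge2$, take $A$ to be a block of $\mathcal P$. Every element of $\mathcal N_A$ is then $\mathcal P$-locked. So $\mathcal P$-locked solutions bifurcate at every $P_k$. They do so globally whenever $n_k$ is odd, and in particular under the hypothesis of [B] that $(|\mathcal P|-1)n_k$ is odd.
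- **The global alternative.** Case 3 cannot occur if $w$ is the only positive scalar solution. If it does occur, adjoin the arc of $\mathcal T_{\tilde w}$ over $I$, which is unbounded as $\beta\downarrow\bar\beta$. Thus, for odd $n_k$, there is always a connected set of $\mathcal P$-locked solutions outside $\mathcal T_w$ that emanates from $P_k$ and is unbounded or returns to $\mathcal T_w$ at another point.
- **Multiplicity.** For odd $n_k$, (2) gives $2^{n-1}-1$ pairwise disjoint branches $\mathcal S_k^A$.

## 2. Previous work and what is new

The case $n=2$ goes back to Bartsch, Dancer and Wang [BDW], and the general case is due to Bartsch [B]. The proof in [B] is the simplest one I know. It has five steps:

1. Diagonalize the $n\times n$ matrix of the linearization and describe the kernel.
2. Differentiate a smooth diagonalizing frame to compute the jump of the Morse index.
3. Apply the Morse-theoretic bifurcation theorem [MW, Theorem 8.9].
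4. Obtain positivity from other papers.
5. For each partition, restrict the functional, compute the index jump again, and invoke degree theory for the global statement.

Bartsch, Tian and Wang [BTW] follow the same scheme for an indefinite system. Among later works, Mazumdar and Vétois [MV] treat two equations on closed manifolds with odd-dimensional kernels. Byeon, Heo and Wang [BHW] study Morse indices and local bifurcation for general attractive couplings. Skiba and Waterstraat [SW] give a degree-free proof of abstract local bifurcation at odd multiplicity.

What is new here is the proof. Only two-block partitions are needed, and for them the explicit formula (6) replaces steps 1 and 2 and the computations of step 5. A direct construction (§4) replaces step 3, and a one-line estimate replaces step 4. The global part (§5) still uses the degree. There we also prove that the branches can neither lose a component nor approach $\beta=\mu_1$, a point not spelled out in [B].

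Several ideas are borrowed. The scaling in (3) expresses the hidden symmetry found in [B], and the corresponding weighted difference of two components appears in [BDW]. Parameter-dependent diagonalizing coordinates are also used in [MV]. Finding bifurcating solutions as extrema on spheres goes back to Krasnosel'skii, Böhme and Marino [K, Bö, M]. I implement it by perturbing a nondegenerate critical manifold, in the spirit of [ACE]. The degree argument is that of Rabinowitz [R].

### Standard linear facts

Averaging test functions over $G$ shows that weak solutions in $E$ are distributional solutions. Solutions of (1) lie in $H^2_{\rm loc}\subset C^0$, because $N\le3$. So all potentials $U$ below are $G$-invariant, locally bounded and in $L^2$. We use three textbook facts.

**(F1) Compactness.** The map $L^{-1}:L^{4/3}\to E$ is compact, being the adjoint of $E\hookrightarrow L^4$. Hence, if $Lz_m=U_mz_m$ with $z_m$ bounded in $E$ and $U_m$ bounded in $L^2$, a subsequence of $z_m$ converges in $E$.

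**(F2) Strong maximum principle.** A nonzero solution $z\ge0$ of $Lz=Uz$ is positive.

**(F3) Principal eigenvalue.** If $U\ge0$ and $Lz=Uz$ has a positive solution in $E$, then $1$ is the least eigenvalue of $Lz=\lambda Uz$, and it is simple.

## 3. Reduction to one explicit functional

For $\beta<\mu_1$ put $v_j=\sqrt{\mu_j-\beta}\,u_j$, and write $|u|^2=\sum_ju_j^2$. Then (1) becomes
$$Lv_j=(v_j^2+\beta|u|^2)\,v_j. \tag{3}$$
All $v_j$ solve the same equation. In particular, two positive $v_i,v_j$ are proportional only if they are equal.

Set $v_j=x$ for $j\in A$ and $v_j=y$ for $j\notin A$, where $x,y\in E$. With
$$p=\sum_{j\in A}\frac1{\mu_j-\beta},\qquad q=\sum_{j\notin A}\frac1{\mu_j-\beta},\qquad\text{so that } g=1+\beta(p+q),$$
the system reduces to
$$Lx=(x^2+W)x,\qquad Ly=(y^2+W)y,\qquad W=\beta|u|^2=\beta(px^2+qy^2). \tag{4}$$
We identify solutions of (4) with the corresponding solutions of (1). Then $\mathcal N_A$ is the set of positive solutions of (4) with $x\ne y$.

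Solutions of (4) are the critical points of
$$J_\beta(x,y)=p\|x\|^2+q\|y\|^2-\frac12\int\big[px^4+qy^4+\beta(px^2+qy^2)^2\big].$$
The integrand can be rewritten as
$$\frac{g\,(px^2+qy^2)^2+pq\,(x^2-y^2)^2}{p+q}.$$
For $\beta\in I$, put $\kappa=\sqrt{q/p}$, $\sigma=\kappa-\kappa^{-1}$ and $c=(p+q)/g$, and substitute
$$\sqrt g\,x=s+\kappa d,\qquad \sqrt g\,y=s-\kappa^{-1}d. \tag{5}$$
Then $px^2+qy^2=c(s^2+d^2)$, and likewise for the norms. Also $\sqrt{pq}\,(x^2-y^2)=c\,d(2s+\sigma d)$. Therefore $J_\beta=c\,\Phi_\beta$, where
$$\boxed{\ \Phi_\beta(s,d)=\|s\|^2+\|d\|^2-\frac12\int\Big[(s^2+d^2)^2+\frac1g\,d^2(2s+\sigma d)^2\Big].\ } \tag{6}$$

Over $I$, the branch $\mathcal T_w$ has become the constant critical point $z_0=(w,0)$. The condition $x\ne y$ has become $d\ne0$. The quadratic part of $\Phi_\beta(w+\xi,d)$ can be read off from (6):
$$Q_\beta(\xi,d)=\Big(\|\xi\|^2-3\int w^2\xi^2\Big)+\Big(\|d\|^2-f(\beta)\int w^2d^2\Big).$$
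It is represented on $E^2$ by the operator
$$\operatorname{diag}\big(1-3K,\ 1-f(\beta)K\big),\qquad K=L^{-1}(w^2\,\cdot\,). \tag{7}$$
Here $K$ is compact and self-adjoint, with eigenvalues $1/\lambda_l$. The operator $1-3K$ is invertible because $w$ is nondegenerate.

## 4. Local bifurcation

**Lemma 1.** *The positive solutions form an open subset of the set of all solutions of (4) in $(-\infty,\mu_1)\times E^2$.*

*Proof.* Let solutions $(\beta_m,x_m,y_m)$ converge to a positive solution $(\beta,x,y)$. Then $U_m=x_m^2+W_m$ converges in $L^2$. Suppose that the negative part $x_m^-$ is nonzero along a subsequence. We may assume that $x_m\to x$ a.e. Testing with $x_m^-$ and using $E\hookrightarrow L^4$ gives
$$\|x_m^-\|^2=\int U_m(x_m^-)^2\le c_0\,\|U_m\mathbf 1_{\{x_m<0\}}\|_{L^2}\,\|x_m^-\|^2.$$
Since $x>0$, the indicator tends to $0$ a.e., so the $L^2$ norm tends to $0$. This is a contradiction. Hence $x_m\ge0$ for large $m$, and then $x_m>0$ by (F2). The same argument applies to $y_m$. ∎

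**Proof of (a).** Let $V=\{0\}\times V_k\subset E^2$, and let $\Sigma$ be its unit sphere, which is compact. Put $\nu(\beta)=1-f(\beta)/\lambda_k$, so that $\nu(\beta_k)=0$ and $\nu'(\beta_k)>0$. By (7),
$$Q_\beta(r\theta+h)=\nu(\beta)r^2+Q_\beta(h)\qquad(r\in\mathbb R,\ \theta\in\Sigma,\ h\in V^\perp).$$
By the Fredholm alternative, the operator representing $Q_{\beta_k}$ is invertible on $V^\perp$.

The idea is to make $\beta$ one of the variational unknowns. For $(\beta,r,h)\in I\times\mathbb R\times V^\perp$ define
$$\Psi_{\varepsilon,\theta}(\beta,r,h)=\frac{\Phi_\beta\big(z_0+\varepsilon(r\theta+h)\big)-\Phi_\beta(z_0)}{\varepsilon^2}-\nu(\beta).$$
Since $\Phi_\beta$ is a polynomial and $z_0$ is a critical point, $\Psi$ is a polynomial in $\varepsilon$. It is smooth in all variables, including at $\varepsilon=0$, where
$$\Psi_{0,\theta}(\beta,r,h)=\nu(\beta)(r^2-1)+Q_\beta(h).$$
This function has the critical point $(\beta_k,1,0)$. Its quadratic part there is
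$$2\nu'(\beta_k)(\beta-\beta_k)(r-1)+Q_{\beta_k}(h),$$
so its Hessian is invertible. By the implicit function theorem and the compactness of $\Sigma$, for all small $\varepsilon$ and all $\theta\in\Sigma$ the function $\Psi_{\varepsilon,\theta}$ has a critical point
$$(\beta,r,h)(\varepsilon,\theta)=(\beta_k,1,0)+O(\varepsilon).$$
It depends smoothly on $(\varepsilon,\theta)$, and the error term is uniform in $\theta$.

Fix a small $\varepsilon\ne0$, and choose $\theta\in\Sigma$ to maximize the corresponding critical value. The partial derivatives of $\Psi$ in $\beta,r,h$ vanish. By the chain rule, so does its partial derivative in $\theta$ along $\Sigma$. (This is vacuous if $n_k=1$.)

Put $z=z_0+\varepsilon(r\theta+h)$. Since $r\ne0$, the vanishing of the derivatives in $r$, $\theta$ and $h$ says that $\Phi_\beta'(z)$ annihilates $\mathbb R\theta$, $T_\theta\Sigma$ and $V^\perp$. These spaces span $E^2$, so $z$ is a critical point of $\Phi_\beta$.

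The $d$-component of $z$ is nonzero, because the projection of $z$ onto $V$ is $\varepsilon r\theta$. We have thus found solutions of (4) with $x\ne y$ that tend to $P_k$ as $\varepsilon\to0$. By Lemma 1 they are positive for small $\varepsilon$, so they lie in $\mathcal N_A$. ∎

## 5. Global bifurcation

**Lemma 2.** *Every sequence in $\mathcal N_A$ that is bounded in $\mathbb R\times E^n$ has a subsequence converging to a positive solution with $\beta<\mu_1$.*

*Proof.* We pass to subsequences freely. By (F1), $(\beta_m,u^m)$ converges to a solution $(\beta,u)$ of (1) with $\beta\le\mu_1$ and all $u_j\ge0$. Since $v_j^m=\sqrt{\mu_j-\beta_m}\,u_j^m$, we get $x_m\to x\ge0$ and $y_m\to y\ge0$ in $E$. Also $W_m\to W=\beta|u|^2$ in $L^2$. It suffices to show that $x\neq0$ and $y\ne0$. Then every $\sqrt{\mu_j-\beta}\,u_j$ is nonzero, so $\beta<\mu_1$, and $u_j>0$ by (F2).

Subtracting the two equations in (4), and testing each with the other unknown, gives respectively
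$$L(x_m-y_m)=(x_m^2+x_my_m+y_m^2+W_m)(x_m-y_m),$$
$$\int x_my_m(x_m+y_m)(x_m-y_m)=0. \tag{8}$$
Divide each of $x_m$, $y_m$ and $x_m-y_m$ by its norm. By (F1), the results converge to unit vectors $\hat x,\hat y,\hat z$ solving the limiting linear equations. By (F2), $\hat x,\hat y>0$. Moreover, $(x_m+y_m)/(\|x_m\|+\|y_m\|)$ converges to a convex combination $\hat s>0$ of $\hat x$ and $\hat y$. Now (8) gives $\int\hat x\hat y\hat s\hat z=0$, so $\hat z$ changes sign.

If exactly one of $x,y$ vanished, then $\hat z=(x-y)/\|x-y\|$ would not change sign. If both vanished, then $\hat x$ and $\hat z$ would both solve $Lz=Wz$. In that case $W\ge0$, since $W$ has one sign and $\int W\hat x^2=1$. Then (F3) would give $\hat z=\pm\hat x$, again a contradiction. ∎

Write (4) as $F_\beta(x,y)=0$, where
$$F_\beta(x,y)=(x,y)-L^{-1}\big((x^2+W)x,\ (y^2+W)y\big).$$
This is a compact perturbation of the identity. Let $Z$ be its zero set in $(-\infty,\mu_1)\times E^2$. We use two classical topological facts.

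**Homotopy invariance** (see [D]). If $Y$ is a compact, relatively open subset of $Z\cap([b,b']\times E^2)$, with $b'<\mu_1$, then the Leray–Schauder index of the slice $Y_\beta$ is independent of $\beta\in[b,b']$. This index is the degree of $F_\beta$ on a small neighbourhood of $Y_\beta$.

**Separation** (see [A]). Let $X_0,X_1$ be disjoint closed subsets of a compact metrizable space $X$. Either some open and closed subset of $X$ contains $X_0$ and misses $X_1$, or some connected subset of $X\setminus(X_0\cup X_1)$ has closure meeting both $X_0$ and $X_1$.

**Proof of (b).** Let $T\subset Z$ be the part of $\mathcal T_w$ over $I$.

*Step 1: solutions near $T$.* The map $F_\beta$ is the gradient of $\frac12J_\beta$ for the squared norm $p\|x\|^2+q\|y\|^2=c(\|s\|^2+\|d\|^2)$. So (5) conjugates $F_\beta$ to $\frac12\nabla\Phi_\beta$, and its derivative on $T$ is conjugate to (7). Hence $Z$ coincides with $T$ near each point of $T$ other than the $P_l$. By the Leray–Schauder formula, the index of such a point is
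$$(-1)^{m(3)+m(f(\beta))},\qquad m(\lambda)=\sum_{\lambda_l<\lambda}n_l. \tag{9}$$
Since $n_k$ is odd, this index changes sign at $\beta_k$.

A positive solution with $x=y$ satisfies $Lx=gx^3$. This forces $g>0$, so the solution lies on $\mathcal T_{\tilde w}$ over $I$, with $\tilde w=\sqrt g\,x$. Being nondegenerate, $w$ is an isolated solution of the scalar equation. Together with Lemma 1, this shows that $Z$ coincides with $\mathcal N_A\cup T$ near $P_k$.

*Step 2: the alternative.* By Lemma 2, the closure $\overline{\mathcal N_A}$ in $\mathbb R\times E^n$ consists of positive solutions in $Z$, and its closed bounded subsets are compact. Let $X=\overline{\mathcal N_A}\cup\{\infty\}$ be its one-point compactification, with $\infty$ isolated if $\mathcal N_A$ is bounded. By (a), $P_k\in X$. Let $X_0=\{P_k\}$, and let $X_1$ consist of $\infty$ and all locked solutions in $X$ other than $P_k$.

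By Step 1, $P_k$ is isolated among the locked solutions in $X$, so $X_1$ is closed. Also by Step 1, each finite point of $X_1$ is either some $P_l$ with $l\ne k$, or lies over $I$ on some $\mathcal T_{\tilde w}$ with $\tilde w\ne w$. Since $X\setminus(X_0\cup X_1)=\mathcal N_A$, the second case of the separation lemma gives (b).

*Step 3: the first case is impossible.* Suppose that an open and closed set $C\subset X$ contains $P_k$ and misses $X_1$. Then $C$ is a compact subset of $Z$. The set $C\setminus\{P_k\}$ is open in $\mathcal N_A$, and hence open in $Z$ by Lemma 1.

Choose $\beta_-<\beta_k<\beta_+$ in $I$ so that $[\beta_-,\beta_+]$ contains no other $\beta_l$. The slices of $C$ are empty for $\beta$ near $-\infty$ and near $\mu_1$. Homotopy invariance, applied on each side of $\beta_k$, shows that $C_{\beta_-}$ and $C_{\beta_+}$ have index $0$.

Over $[\beta_-,\beta_+]$, the set $C\cup T$ is compact, and by Step 1 it is relatively open in $Z$. Homotopy invariance and additivity now show that $T_{\beta_-}$ and $T_{\beta_+}$ have the same index. This contradicts (9). ∎

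## 6. Two complements

These are not needed for the theorem.

**There are no other bifurcation points** ([B, Proposition 3.5(a)]). Let solutions outside $\mathcal T_w$ converge to the point of $\mathcal T_w$ over $\beta_*$. Writing $u_j=\alpha_j(\beta)z_j$, we have
$$Lz_j=(z_j^2/g+\beta|u|^2)z_j,\qquad z_j\to w,\qquad \beta|u|^2\to(1-1/g(\beta_*))\,w^2.$$
If all $z_j$ coincided, they would solve the scalar equation, and so would eventually equal $w$. Hence some difference $z_i-z_j$ is nonzero along a subsequence. It solves a linear equation with potential
$$(z_i^2+z_iz_j+z_j^2)/g+\beta|u|^2\ \longrightarrow\ f(\beta_*)w^2 .$$
By (F1), a subsequence of the normalized differences converges to an eigenfunction with eigenvalue $f(\beta_*)$. Since $f<1$ on $(\mu_n,\infty)$ and $f>1$ on $I$, we get $\beta_*=\beta_k$ for some $k\ge2$.

**When two blocks are all that can occur.** Suppose that $V_k=\mathbb R\psi$ and $\int w\psi^3\ne0$. Then every solution near $P_k$ lies in $\mathcal T_w$ or in some $\mathcal N_A$. Otherwise, along a sequence tending to $P_k$, three of the $z_j$ are distinct, say $z_1,z_2,z_3$. Testing the equations for $z_1-z_2$ and $z_1-z_3$ against each other gives
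$$\int(z_1-z_2)(z_1-z_3)(z_2-z_3)(z_1+z_2+z_3)=0.$$
Along a subsequence, each normalized difference tends to $\pm\psi/\|\psi\|$. So $\int w\psi^3=0$, a contradiction.
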